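\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fL}{\mathfrak{L}}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\len}{length}

\begin{document}

\title{On minus class groups of imaginary abelian fields}
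\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartel and Lenstra proved that, away from the primes dividing the degree, the
minus class group of an imaginary abelian field and its group of roots of unity
have the same class in a Grothendieck group of Galois modules. Their proof
rests on the Iwasawa Main Conjecture. We give a short proof from
Stickelberger's theorem, class field theory, and the analytic class number
formula. It uses the auxiliary primes of Kolyvagin's method, but replaces his
derivative classes by a local--global principle for norms.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\noindent
The Cohen--Lenstra--Martinet heuristics treat the class groups in a family of
number fields as random Galois modules. Bartel and Lenstra \cite{BL} refuted
them by exhibiting a global constraint on these modules. The purpose of this
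paper is to give a simpler proof of that constraint, in its full generality.

We write $\G(T)$ for the Grothendieck group of finitely generated modules over
a ring $T$, the relations coming from short exact sequences. If $S$ is a set of
primes, then $\Z_{(S)}$ is the ring of rational numbers whose denominators have
no prime factor in $S$. The class group of a number field $F$ is denoted by
$\Cl_F$, and the torsion subgroup of $F^\times$ by $\mu_F$.

\begin{theorem}[{\cite[Theorem 1.1]{BL}}]\label{thm:intromain}
Suppose that $F$ is an imaginary abelian number field, with Galois group $G$
over $\Q$ and complex conjugation $c\in G$, and that $S$ is any set of primes
coprime to $\#G$. Put $T^-=\Z_{(S)}[G]/(1+c)$. Then $T^-\otimes_{\Z[G]}\Cl_F$
and $T^-\otimes_{\Z[G]}\mu_F$ have the same class in $\G(T^-)$.
\end{theorem}\noindent
Greither \cite[Theorem 5.5]{Greither98} had earlier proved a finer statement
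under extra hypotheses, and the connection with Chinburg's $\Omega(3)$
conjecture is worked out in \cite{BJL}. Applied to cyclic fields of degree $58$,
Theorem \ref{thm:intromain} yields the first of the two counterexamples in
\cite{BL}. The other results of that paper are not considered here.

Theorem \ref{thm:intromain} follows in a few lines from a formula for the
multiplicities of composition factors. Call a maximal ideal $\fp$ of $\Z[G]$
\emph{odd} if $1+c\in\fp$ and $\#G\notin\fp$. Its residue characteristic $p$ is
then odd, and $\Z_{(p)}[G]$ is a product of cyclotomic rings unramified at $p$.
Hence the localisation $\Z[G]_\fp$ is a discrete valuation ring with
uniformiser $p$, in which $c=-1$. Its field of fractions is a factor of
$\Q[G]/(1+c)$, and we denote its valuation by $v_\fp$. Let
$\beta\in\Q[G]/(1+c)$ be the element for which
$$
\chi(\beta)=B_{1,\chi^{-1}}
=\frac1{f_\chi}\sum_{\substack{0<a<f_\chi\\ \gcd(a,f_\chi)=1}}a\,\chi(a)^{-1}
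$$
for every character $\chi$ of $G$ with $\chi(c)=-1$, viewed on the right as a
primitive Dirichlet character of conductor $f_\chi$.

\begin{theorem}\label{thm:length}
For every odd maximal ideal $\fp$ of $\Z[G]$ one has
$$
\len(\Cl_F)_\fp-\len(\mu_F)_\fp=v_\fp(\beta).
$$
\end{theorem}\noindent
This formula is where the difficulty lies. It is due to Mazur and Wiles
\cite[Ch.~1, \S10, Theorem 2]{MW}, who derive it from their proof of the Main
Conjecture by means of modular curves. Bartel and Lenstra quote it; we shall
prove it.

The Main Conjecture can also be obtained from cyclotomic units, see
\cite{Greither92}. However, the most direct earlier route to Theorem
\ref{thm:length} that we know of is the Euler system of Gauss sums of Kolyvagin
\cite{Kolyvagin} and Rubin \cite{Rubin}; see also \cite{Aoki,Kurihara03}. There
one applies derivative operators to Gauss sums in auxiliary fields, and shows
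that the results descend to classes in $F^\times/F^{\times q}$, where $q$ is a
large power of $p$. One then factors these classes, estimates how divisible
they are, and adapts each new auxiliary prime to the class last constructed.

Our proof dispenses with these classes. To auxiliary primes
$\ell_1,\ell_2,\ldots$ one attaches explicit sums $\delta_0,\delta_1,\ldots$
modulo $q$, of which the first is essentially $\beta$. Suppose that $\lambda$
is a prime of $F$ above $\ell_{k+1}$, and that $\lambda^d$ has a generator
$u\equiv1\pmod{\ell_1\cdots\ell_k}$. We show in Section \ref{sec:congruence}
that
\begin{equation}\label{eq:intro}
d\cdot\delta_{k+1}=\Log_\lambda(u)\cdot\delta_k,
\end{equation}
where $\Log_\lambda$ is a discrete logarithm. The proof consists of writing $u$
as a norm, and evaluating one homomorphism on two ideals of the same norm. In
Section \ref{sec:primes} we choose the primes, without reference to Gauss sums,
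so that $d$ runs through the elementary divisors of $(\Cl_F)_\fp$ and each
$\Log_\lambda(u)$ is a unit. The product of the elementary divisors then
divides $\beta$, and in Section \ref{sec:proof} the class number formula turns
this divisibility into the two theorems.

Several ingredients are borrowed. From Kolyvagin and Rubin we take the sums
$\delta_k$, their relation to logarithms of Gauss sums, the manner of applying
Chebotarev's theorem, and the final appeal to the class number formula. The
mutual splitting conditions on our primes go back to Scholz \cite{Scholz}, and
are akin to the well-ordered products of Kurihara \cite{Kurihara12}.
Congruences of the shape \eqref{eq:intro} are familiar from the refined class
number formula of Gross \cite{Gross}; see \cite{GK,BKS}. What we believe to be
new is the direct proof of \eqref{eq:intro} by norms, and its use in place of
the derivative classes. Norms from auxiliary fields are used in a different way,
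in Iwasawa cohomology, by Xu \cite{Xu}, who builds on work of Fan and Wan.

\section{Classical results}\label{sec:classical}\noindent
This section states the two theorems that we quote in addition to class field
theory and Chebotarev's theorem, and proves two standard lemmas.

For $m\geq3$, let $U_m$ be the set of integers $a$ with $0<a<m$ and
$\gcd(a,m)=1$. We write $\sigma_a$ for the automorphism
$\zeta_m\mapsto\zeta_m^a$ of $\Q(\zeta_m)$ and for its restriction to any
subfield, and we put
$$
\theta_m=\sum_{a\in U_m}a\,\sigma_a^{-1}.
$$
The group $\Id_L$ of fractional ideals of a number field $L$ is written
additively, and $\dv\colon L^\times\to\Id_L$ is the natural map.

\begin{theorem}[Stickelberger; {\cite[Theorem 6.10]{Washington}}]\label{thm:stick}
If $L$ is an abelian number field of conductor $m$, then $\theta_m$ annihilates
$\Cl_L$.
\end{theorem}

\begin{theorem}[Class number formula; {\cite[Theorem 4.17]{Washington}}]\label{thm:cnf}
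Let $F$ be an imaginary abelian field with maximal real subfield $F^+$. Then,
up to sign and a power of $2$, the number $\#\Cl_F/(\#\Cl_{F^+}\cdot\#\mu_F)$
is the product of the $B_{1,\chi}$ over the odd characters $\chi$ of
$\Gal(F/\Q)$.
\end{theorem}\noindent
In particular, $\beta$ is a unit of $\Q[G]/(1+c)$.

\subsection*{Norms}
The Hasse norm principle can fail in non-cyclic extensions, but in abelian
fields the minus part does not see the failure.

\begin{lemma}\label{lem:norm}
Let $F\subset L$ be abelian number fields, and suppose that $u\in F^\times$ is
a local norm from $L$ at every place. Then $u/c(u)\in\Norm_{L/F}L^\times$,
where $c$ is complex conjugation.
\end{lemma}
\begin{proof}
Put $\Gamma=\Gal(L/F)$, and let $J_L$ be the id\`ele group. The sequence
$$
\hat H^{-1}(\Gamma,J_L/L^\times)\longrightarrow F^\times/\Norm_{L/F}L^\times
\longrightarrow J_F/\Norm_{L/F}J_L
$$
is exact, so it is enough to see that $\Gal(L/\Q)$ acts trivially on its first
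term. Cup product with the fundamental class of $L/F$ is an isomorphism from
$\hat H^{-3}(\Gamma,\Z)$ to that term \cite[\S11]{Tate}. It is
$\Gal(L/\Q)$-equivariant, since this class is the restriction of the
fundamental class of $L/\Q$. Finally, $\Gal(L/\Q)$ acts on
$\hat H^{-3}(\Gamma,\Z)$ through conjugation on $\Gamma$, hence trivially.
\end{proof}

\subsection*{Gauss sums}
Let $q>1$ be odd. For each prime $\ell\equiv1\pmod q$, fix a surjective
homomorphism $\log_\ell\colon\Q_\ell^\times\to\Z/q\Z$ with $\log_\ell(\ell)=0$.
It vanishes on $-1$ and on $1+\ell\Z_\ell$.

\begin{lemma}\label{lem:gauss}
Let $m\geq3$, let $\ell\equiv1\pmod{qm}$ be prime, and embed $\Q(\zeta_m)$ in
$\Q_\ell$ by means of a prime $\fL$ above $\ell$. Then there exists
$\gamma\in\Q(\zeta_m)^\times$ with $\dv\gamma=\theta_m\fL$ and
$$
\log_\ell(\sigma_a\gamma)=
\sum_{\substack{t\in U_{m\ell}\\ t\equiv a\bmod m}}t\log_\ell(t)
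\qquad\text{for all }a\in U_m.
$$
\end{lemma}
\begin{proof}
Put $s=(\ell-1)/m$, and let $\eta\colon\F_\ell^\times\to\langle\zeta_m\rangle$
be the character with $\eta(j)\equiv j^{-s}\pmod\fL$. Set
$g_a=\sum_{j=1}^{\ell-1}\eta(j)^a\zeta_\ell^j$ and $\gamma=g_1^m$. Then $\gamma$
lies in $\Q(\zeta_m)$, one has $\sigma_a\gamma=g_a^m$, and $\gamma$ is a unit
outside $\ell$ because $g_1\bar g_1=\ell$. With $\pi=\zeta_\ell-1$, we have in
$\Z_\ell[\zeta_\ell]$ Stickelberger's congruence
$$
g_a=\sum_{i\geq0}\pi^i\sum_{j=1}^{\ell-1}\eta(j)^a\binom ji
\equiv-\frac{\pi^{as}}{(as)!}\pmod{\pi^{as+1}},
$$
since, modulo $\ell$, the sum $\sum_jj^{e-as}$ is $0$ for $0\leq e<as$ and $-1$
for $e=as$. As $\pi^{\ell-1}/\ell\equiv-1\pmod\pi$, it follows that
$\sigma_a\gamma\in\pm\ell^a((as)!)^{-m}(1+\ell\Z_\ell)$. Therefore
$\dv\gamma=\theta_m\fL$ and $\log_\ell(\sigma_a\gamma)=-m\log_\ell((as)!)$.

The integers $t$ in the statement are the numbers $a\ell-mj$ for
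$1\leq j\leq as$, and $a\ell+m\ell-mj$ for $as<j<\ell$. Thus the sum over $t$
equals
$$
\sum_{j=1}^{\ell-1}(a\ell+m\ell-mj)\log_\ell(mj)
-m\ell\sum_{j=1}^{as}\log_\ell(mj).
$$
Pairing $j$ with $\ell-j$ shows that twice the first sum is a multiple of
$\sum_{j=1}^{\ell-1}\log_\ell(mj)=\log_\ell(-1)=0$, so that sum vanishes. Since
$q$ divides $s$ and $\ell-1$, what remains is $-m\log_\ell((as)!)$.
\end{proof}

\section{A congruence between Stickelberger elements}\label{sec:congruence}\noindent
The aim of this section is to prove \eqref{eq:intro}. The following notation is
in force here and in Section \ref{sec:primes}.

\begin{notation}\label{not}
Let $F$, $G$, $c$ be as in Theorem \ref{thm:intromain}, and let $f$ be the
conductor of $F$. Fix an odd maximal ideal $\fp$ of $\Z[G]$ and a power $q>1$
of its residue characteristic $p$. Put $R=\Z[G]_\fp$, $\bar R=R/qR$, and
$\kappa=R/pR$. With $\mu_p=\langle\zeta_p\rangle$, we assume that
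\begin{equation}\label{eq:hyp}
\kappa\not\cong\mu_p\quad\text{as $\Gal(\bar\Q/\Q)$-modules.}
\end{equation}
Localisations at $\fp$ are written additively, and elements and maps keep their
names after localising. We use freely that localisation is exact and that $1-c$
is a unit of $R$.
\end{notation}

\subsection*{Auxiliary fields}
Call a sequence of primes $\ell_1,\ldots,\ell_k$, with $k\geq0$,
\emph{admissible} if for each $i$ one has
$\ell_i\equiv1\pmod{qf\ell_1\cdots\ell_{i-1}}$ and
$\ell_1,\ldots,\ell_{i-1}$ are $q$-th powers modulo $\ell_i$. Given such a
sequence, put $n=\ell_1\cdots\ell_k$ and $m=fn$, and define
$$
\delta_k=\sum_{a\in U_m}a\log_{\ell_1}(a)\cdots\log_{\ell_k}(a)\cdot
(\sigma_a|_F)^{-1}\in\bar R.
$$
Let $P\subset F^\times$ be the group of elements that are congruent to $1$
modulo every prime dividing $n$.

Let $K_i$ be the subfield of $\Q(\zeta_{\ell_i})$ of degree $q$, with Galois
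group $\Gamma_i$. The field $L=FK_1\cdots K_k$ has conductor $m$ and Galois
group $G\times\Gamma$, where $\Gamma=\prod_i\Gamma_i$, and its complex
conjugation is $c\in G$. Admissibility ensures that $\ell_i$ splits completely
in $L^{\Gamma_i}$. Let $\theta$ be the image of $\theta_m$ in $R[\Gamma]$, and
let $N_i$ be the sum of the elements of $\Gamma_i$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[leftmargin=*,label={\upshape(\alph*)}]
\item\label{it:inj} The map $\dv\colon(L^\times)_\fp\to(\Id_L)_\fp$ is injective.
\item\label{it:int} One has $\theta\in fR[\Gamma]$.
\item\label{it:zero} One has $N_i\theta=0$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:inj} The kernel is $(\cO_L^\times)_\fp$. This equals $(\mu_L)_\fp$,
because $1-c$ maps units to roots of unity. If it were non-zero, then $\mu_p$
would lie in $L$ and be $G$-isomorphic to $\kappa$. The $p$-group $\Gamma$ acts
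trivially on both, so this would contradict \eqref{eq:hyp}.

\ref{it:int} By \eqref{eq:hyp} there is an integer $b$ coprime to $mp$ such that
$b$ and $\sigma_b$ have different images in $\kappa$. Then $b-\sigma_b$ is a unit
of the local ring $R[\Gamma]$, and all coefficients of $(b-\sigma_b)\theta_m$
are divisible by $m$.

\ref{it:zero} Write $\ell=\ell_i$ and $m=m'\ell$, and let $b\in U_{m'}$. The
integers between $0$ and $m$ that are congruent to $b$ modulo $m'$ have sum
$\ell b+C$, with $C$ independent of $b$. All of them lie in $U_m$ except one,
which is $\ell b'$ with $b'\in U_{m'}$. The map $b\mapsto b'$ is a permutation,
and $\sigma_b=\sigma_{b'}$ on $L^{\Gamma_i}$ since $\ell$ splits completely
there. So the image of $\theta$ in $R[\Gamma/\Gamma_i]$ is
$\sum_b(\ell b-\ell b'+C)\sigma_b^{-1}=C\sum_b\sigma_b^{-1}$. This is a multiple
of $1+c$, hence zero.
\end{proof}\noindent
Let $\varphi_i\colon G\times\Gamma\to\Z/q\Z$ be the homomorphism
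$\sigma_a^{-1}\mapsto\log_{\ell_i}(a)$; it factors through the projection to
$\Gamma_i$. Let $D$, $\varepsilon\colon\bar R[\Gamma]\to\bar R$ be the
$R$-linear maps given on $\tau\in\Gamma$ by
$D(\tau)=\varphi_1(\tau)\cdots\varphi_k(\tau)$ and $\varepsilon(\tau)=1$. Then
\begin{equation}\label{eq:delta}
\delta_k=D(\theta)\in f\bar R
\end{equation}
by Lemma \ref{lem:basic}\ref{it:int}.

\begin{lemma}\label{lem:D}
If $\xi\in\bar R[\Gamma]$ is annihilated by every $N_i$, then
$D(\alpha\xi)=\varepsilon(\alpha)D(\xi)$ for all $\alpha\in\bar R[\Gamma]$.
\end{lemma}
\begin{proof}
Such $\xi$ form an ideal, so it suffices to treat $\alpha\in\Gamma_i$. For
$\tau\in\Gamma$, the difference
$D(\alpha\tau)-D(\tau)=\varphi_i(\alpha)\prod_{j\neq i}\varphi_j(\tau)$ depends
only on the coset $\tau\Gamma_i$, and the coefficients of $\xi$ sum to zero
over each coset.
\end{proof}

\subsection*{The congruence}
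Suppose that a prime $\ell\equiv1\pmod q$ splits completely in an abelian field
$K$. A prime $\lambda$ of $K$ above $\ell$ embeds $K$ in $\Q_\ell$, and defines
a Galois equivariant homomorphism
$$
\Log_\lambda\colon K^\times\to(\Z/q\Z)[\Gal(K/\Q)],\qquad
y\mapsto\sum_\sigma\log_\ell(\sigma y)\,\sigma^{-1}.
$$
For $K=F$ its localisation takes values in $\bar R$, and for $K=L$ in
$\bar R[\Gamma]$.

\begin{proposition}\label{prop:congruence}
Let $\ell_1,\ldots,\ell_k,\ell$ be admissible, with associated sum
$\delta_{k+1}$, and let $\lambda$ be a prime of $F$ above $\ell$. With $P$
attached to $\ell_1,\ldots,\ell_k$ as above, suppose that $u\in P_\fp$ and
$d\in\Z$ satisfy $\dv u=d\lambda$. Then
$d\cdot\delta_{k+1}=\Log_\lambda(u)\cdot\delta_k$.
\end{proposition}
\begin{proof}
Choose a prime $\fL$ of $\Q(\zeta_m)$ above $\lambda$, and let $\Lambda$ be the
prime of $L$ below it. By Theorem \ref{thm:stick} and Lemma
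\ref{lem:basic}\ref{it:inj}, there is a unique map
$g\colon(\Id_L)_\fp\to(L^\times)_\fp$ with $\dv g(\fb)=\theta\fb$. It is
$R[\Gamma]$-linear, and by Lemma \ref{lem:basic}\ref{it:zero} its image is
annihilated by every $N_i$. Put
$$
h=D\circ\Log_\Lambda\circ\,g\colon(\Id_L)_\fp\to\bar R.
$$
Lemma \ref{lem:D} gives $h(\tau\fb)=h(\fb)$ for all $\tau\in\Gamma$. The
elements $\tau\fb-\fb$ generate the kernel of $\Norm_{L/F}$ on ideals, so
$h(\fb)$ \emph{depends only on} $\Norm_{L/F}\fb$.

Let $P'\subset P$ consist of the elements that are units outside $\ell$, so
that $u\in P'_\fp$. Every element of $P'$ is a local norm from $L$ at all
places: at the primes dividing $n$ it is a $\#\Gamma$-th power, the places
above $\ell$ and $\infty$ split completely, and elsewhere it is a unit and
$L/F$ is unramified. By Lemma \ref{lem:norm} we may therefore write
$u=\Norm_{L/F}y$ with $y\in(L^\times)_\fp$. Both $d\Lambda$ and $\dv y$ have
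norm $d\lambda$, whence
$$
d\cdot h(\Lambda)=h(\dv y).
$$

It remains to evaluate the two sides. With $\gamma$ as in Lemma
\ref{lem:gauss} we have $g(\Lambda)=\Norm_{\Q(\zeta_m)/L}\gamma$, so
$$
h(\Lambda)=D\Bigl(\sum_{a\in U_m}\log_\ell(\sigma_a\gamma)\sigma_a^{-1}\Bigr)
=D\Bigl(\sum_{t\in U_{m\ell}}t\log_\ell(t)\sigma_t^{-1}\Bigr)=\delta_{k+1}.
$$
On the other hand $g(\dv y)=\theta y$, so Lemma \ref{lem:D} with $\xi=\theta$
gives
\[
h(\dv y)=D(\Log_\Lambda(y)\cdot\theta)
=\varepsilon(\Log_\Lambda(y))\cdot D(\theta)
=\Log_\lambda(u)\cdot\delta_k.\qedhere
\]
\end{proof}

\section{Auxiliary primes}\label{sec:primes}\noindent
We now produce primes for which the logarithm in Proposition
\ref{prop:congruence} is a unit.

\begin{proposition}\label{prop:primes}
Let $\ell_1,\ldots,\ell_k$ be admissible, and let $d>1$ be a power of $p$ such
that $(\Cl_F)_\fp$ has a submodule isomorphic to $(R/dR)^{k+1}$. Then there
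exist a prime $\ell$ for which $\ell_1,\ldots,\ell_k,\ell$ is admissible, a
prime $\lambda$ of $F$ above $\ell$, and $u\in P_\fp$, such that
$\dv u=d\lambda$ and $\Log_\lambda(u)\in\bar R^\times$.
\end{proposition}
\begin{proof}
Choose $\fa_0,\ldots,\fa_k\in(\Id_F)_\fp$, coprime to $n$, whose classes form
an $R/dR$-basis of the given submodule, and write $d\fa_i=\dv x_i$. The
$R$-module $((\cO_F/n\cO_F)^\times)_\fp$ is generated by $k$ elements, one for
each $\ell_i$. Since $R$ is a discrete valuation ring, the images of the $k+1$
elements $x_i$ in it satisfy a linear relation whose coefficients $r_i\in R$
are not all divisible by $p$. Put $x=\sum_ir_ix_i$ and $\fa=\sum_ir_i\fa_i$.
Then $x\in P_\fp$ and $\dv x=d\fa$. Moreover $x\notin p(F^\times)_\fp$, because
the class of $\fa$ has order exactly $d$. As $\F_p[G]$ is a product of fields,
$(F^\times/F^{\times p})_\fp$ is a direct summand of $F^\times/F^{\times p}$,
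and in it $x$ generates a submodule $V\cong\kappa$.

Consider the fields
$$
E=\Q(\zeta_{qm},\ell_1^{1/q},\ldots,\ell_k^{1/q}),\qquad K=F(\zeta_p,V^{1/p}),
$$
and the class field $H$ of $F$ whose group is the localisation at $\fp$ of the
ray class group modulo $n$. All three contain $F$ and are Galois over $\Q$. We
compare composition factors for the action of $\Gal(\bar\Q/\Q)$ by conjugation.
Those of $\Gal(E/F)$ have trivial action or are $\mu_p$, and those of
$\Gal(H/F)$ are $\kappa$, so $E\cap H=F$ by \eqref{eq:hyp}. Since
$p\nmid[F(\zeta_p):F]$, Kummer theory identifies $\Gal(K/F(\zeta_p))$ with the
simple module $\Hom(V,\mu_p)$. The action on it is non-trivial by
\eqref{eq:hyp}, and it is neither $\mu_p$ nor $\kappa$, because complex
conjugation fixes it pointwise. Hence $K\not\subset EH$.

Consequently some automorphism of $EHK$ is the identity on $E$, is the Artin
symbol of $\fa$ on $H$, and is not the identity on $K$. By Chebotarev's theorem
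it is the Frobenius of a prime that is unramified over $\Q$, does not divide
$qm$, and at which the elements of $V$ are represented by units. Let $\lambda$
and $\ell$ be the primes of $F$ and $\Q$ below it.

The condition on $E$ says that $\ell_1,\ldots,\ell_k,\ell$ is admissible. The
condition on $H$ says that $\lambda=\fa+\dv z$ for some $z\in P_\fp$. By the
condition on $K$, some element of $V$ is not a $p$-th power modulo $\lambda$.
Thus $\Log_\lambda$ modulo $p$ is non-zero on $V$, and $\Log_\lambda(x)$ is a
unit of $\bar R$. Since $p$ divides $d$, the element $u=x+dz$ has the required
properties.
\end{proof}

\section{Class groups and Bernoulli numbers}\label{sec:proof}\noindent
In this last section we deduce the theorems of the introduction. We no longer
assume \eqref{eq:hyp}.

\begin{proposition}\label{prop:bound}
For every odd maximal ideal $\fp$ of $\Z[G]$ one has
$$
\len(\Cl_F)_\fp-\len(\mu_F)_\fp\leq v_\fp(\beta).
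$$
\end{proposition}
\begin{proof}
Let $p$, $R$, $\kappa$ be as in Notation \ref{not}. The kernel of
$G\to R^\times$ has order coprime to $p$ and does not contain $c$. Its fixed
field is therefore imaginary, and replacing $F$ by that field changes none of
the three terms. We may thus assume that $G$ embeds in $R^\times$, and hence in
$\kappa^\times$. If $f$ is the conductor of $F$, then the image of $\theta_f$
in $R$ is now $f\beta$.

Suppose first that $\kappa\cong\mu_p$. Then $F=\Q(\zeta_p)$, the module
$(\mu_F)_\fp$ has length $1$, and $\theta_p$ maps to
$\sum_{a\in U_p}a\cdot a^{-1}=-1$ in $\kappa$. So $v_\fp(\beta)=-1$, and
$(\Cl_F)_\fp=0$ by Theorem \ref{thm:stick}.

Otherwise \eqref{eq:hyp} holds, and $(\mu_F)_\fp=0$. Write
$(\Cl_F)_\fp\cong\bigoplus_{i=1}^rR/d_iR$, with powers
$d_1\geq\cdots\geq d_r>1$ of $p$, and choose a power $q>1$ of $p$ that lies in
$fd_1\cdots d_rR$. Starting from the empty sequence, apply Proposition
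\ref{prop:primes} with $d=d_{k+1}$ for $k=0,\ldots,r-1$. By Proposition
\ref{prop:congruence}, the resulting admissible sequence satisfies
$\delta_k\in d_{k+1}\delta_{k+1}\bar R$ for each such $k$. Together with
\eqref{eq:delta} this gives
$$
(f\beta\bmod q)=\delta_0\in d_1\cdots d_r\,\delta_r\bar R
\subset fd_1\cdots d_r\bar R.
$$
By the choice of $q$, it follows that $\beta\in d_1\cdots d_rR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Fix a prime $p\nmid\#G$. Multiply the inequality of Proposition
\ref{prop:bound} by $[\Z[G]/\fp:\F_p]$, and sum over the odd $\fp$ containing
$p$. Since $p$ is odd, the $c$-invariants of the $p$-part of $\Cl_F$ form the
$p$-part of $\Cl_{F^+}$, so on the left we obtain the $p$-adic valuation of
$\#\Cl_F/(\#\Cl_{F^+}\cdot\#\mu_F)$. On the right we obtain the $p$-adic
valuation of the norm of $\beta$ from $\Q[G]/(1+c)$ to $\Q$, that norm being
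$\prod_{\chi\text{ odd}}B_{1,\chi}$. The two agree by Theorem \ref{thm:cnf}, so
each of the inequalities is an equality.
\end{proof}\noindent
We finish with Theorem \ref{thm:intromain}, restated here for convenience.

\begin{theorem}
For any set $S$ of primes coprime to $\#G$, and with $T^-=\Z_{(S)}[G]/(1+c)$,
the classes of $T^-\otimes_{\Z[G]}\Cl_F$ and $T^-\otimes_{\Z[G]}\mu_F$ in
$\G(T^-)$ coincide.
\end{theorem}
\begin{proof}
Choose a positive integer $e$ with $e\beta\in T^-$. Every finite simple
$T^-$-module is isomorphic to $\Z[G]/\fp$ for an odd $\fp$ with residue
characteristic in $S$, and for such $\fp$ one has $(T^-)_\fp=\Z[G]_\fp$. Theorem
\ref{thm:length} therefore shows that the finite modules
$$
(T^-\otimes_{\Z[G]}\Cl_F)\oplus T^-/eT^-\quad\text{and}\quad
(T^-\otimes_{\Z[G]}\mu_F)\oplus T^-/e\beta T^-
$$
have the same composition factors, and so the same class in $\G(T^-)$. Neither
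$e$ nor $e\beta$ is a zero-divisor, so each of $T^-/eT^-$ and $T^-/e\beta T^-$
has class $[T^-]-[T^-]=0$.
\end{proof}

\end{document}
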